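\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\g{\gamma}
\def\e{\varepsilon}
\def\d{\,\mathrm d}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\Q{\mathcal Q}
\def\M{\mathcal M}
\def\vv{\langle v\rangle}
\def\ind{\mathbf 1}

\title[Landau equation under supercritical hydrodynamic bounds]{A priori estimates for the inhomogeneous Landau equation under supercritical hydrodynamic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the spatially inhomogeneous Landau equation with moderately soft potentials, $-2<\g<0$, bounds on the densities of mass, energy and entropy are known to prevent singularities. For $\g<-2$ these bounds are supercritical by a power. We prove that they still suffice for $\g\in[-2-\delta_0,-2]$, where $\delta_0>0$ depends only on the bounds: after the time $\exp(-1/|\g+2|)$, the solution obeys an $L^\infty$ estimate which is independent of the initial datum. A similar estimate holds for all very soft potentials, including the Coulomb one, if the third moment is bounded and the entropy density stays close to its equilibrium value. Both results follow from an endpoint Prodi--Serrin criterion which has to be checked on a bounded range of levels only.
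\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The spatially inhomogeneous Landau equation}
We study upper bounds for the nonnegative solutions of
\begin{equation}\label{eq:L}
\partial_tf+v\cdot\nabla_xf=\Q(f),\qquad t\in[0,T],\quad x\in\T^3=\R^3/\mathbb Z^3,\quad v\in\R^3,
\end{equation}
where, with $f_*=f(t,x,v_*)$,
$$\Q(f)=\nabla_v\cdot\int_{\R^3}a(v-v_*)\big\{f_*\nabla f-f\,\nabla f_*\big\}\d v_*,\qquad a(z)=|z|^{\g+2}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).$$
We consider very soft potentials, $-3\le\g\le-2$. The value $\g=-3$ corresponds to Coulomb interactions.

Our question is whether a singularity of \eqref{eq:L} can be invisible at the macroscopic level. We therefore assume that, for all $(t,x)\in[0,T]\times\T^3$,
\begin{equation}\label{eq:H}\tag{H}
\int_{\R^3}f\d v\ge m_0>0,\qquad\int_{\R^3}f\vv^2\d v\le M_0,\qquad\int_{\R^3}f\log f\d v\le H_0,
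\end{equation}
and ask whether $f$ is bounded.

\subsection{Notations}
We write $\vv=\sqrt{1+|v|^2}$. Unless otherwise indicated, $\nabla$, $\Delta$, $\int$ and the Lebesgue norms $\|\cdot\|_q$ refer to the variable $v$. We set
$$\delta=-\g-2\in[0,1],\qquad p=\frac3{5+\g}\in\Big[1,\frac32\Big],\qquad s=\frac54+\frac{3\delta}2\in\Big[\frac54,\frac{11}4\Big].$$
Let $b=\nabla\cdot a=-2|z|^\g z$ and $c=-\nabla\cdot b$. Thus $c=2(3+\g)|z|^\g$ if $\g>-3$, and $c$ is $8\pi$ times the Dirac mass if $\g=-3$. With $\A[f]=a*f$, $\bm b[f]=b*f$ and $\bm c[f]=c*f$, we have
\begin{equation}\label{eq:forms}
\Q(f)=\nabla\cdot\big(\A[f]\nabla f-\bm b[f]f\big)=\mathrm{Tr}\big(\A[f]D^2f\big)+\bm c[f]f.
\end{equation}
A constant is called \emph{admissible} if it is positive and depends only on $m_0,M_0,H_0$. In particular it is independent of $\g$, $T$ and $f$. The letter $C$ denotes admissible constants unless stated otherwise.

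\subsection{Conditional regularity for the Landau equation}
For the spatially homogeneous equation, Alonso, Bagland, Desvillettes and Lods \cite{ABDL} proved criteria of Prodi--Serrin type. At the endpoint $L^\infty_tL^p_v$ they require a weighted norm to be small. Guillen and Silvestre \cite{GS} then showed that the Fisher information decreases, so that homogeneous solutions do not blow up; see \cite{Xu} for $L^\infty$ bounds in terms of macroscopic quantities. Free transport destroys this monotonicity, and for \eqref{eq:L} the regularity problem remains open.

Bounded solutions of \eqref{eq:L} satisfying \eqref{eq:H} are H\"older continuous \cite{GIMV}, and they are smooth under suitable decay assumptions \cite{HS}. For $\g\in[-3,-2]$, a classical solution with a rapidly decaying datum can be continued as long as its mass density and its $L^\infty$ norm stay bounded \cite[Theorem 1.3]{HST}. The main issue is therefore the $L^\infty$ estimate.

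Cameron, Silvestre and Snelson \cite{CSS} deduced this estimate from \eqref{eq:H} for $-2<\g\le0$. The extension to very soft potentials is a well-known open problem; see \cite{Sil22,GH}. For $\g\le-2$, Snelson and Solomon \cite{SS} obtained it assuming a bound in $L^\infty_{t,x}L^q_v$ for some $q>p$. In the Coulomb case, a bound in $L^1_tL^\infty_{x,v}$ suffices for continuation, with no hydrodynamic assumption \cite{GH,GHS}. Some approximately self-similar singularities are excluded in \cite{BGS}. For $\g\in(\sqrt3,2]$ singularities do occur, through an implosion of the hydrodynamic fields \cite{BCG}. To our knowledge, no $L^\infty$ estimate for \eqref{eq:L} based on \eqref{eq:H} alone has been published for any $\g<-2$.

\subsection{Link with supercritical equations of fluid mechanics}
The scaling which preserves both \eqref{eq:L} and the size of $\A[f]$ is
$$f_r(t,x,v)=r^{5+\g}f(r^2t,r^3x,rv).$$
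It leaves the $L^\infty_{t,x}L^p_v$ norm invariant, and it multiplies the mass density by $r^{-\delta}$. For $\g<-2$, assumption \eqref{eq:H} thus loses a power of $r$ at small scales. It does not even bound $\A[f]$ from above.

The same difficulty arises for the Navier--Stokes and quasi-geostrophic equations with supercritical dissipation. There, eventual regularization \cite{Sil10} has been used to go slightly beyond the critical exponent, by an amount depending on the size of the data \cite{CZV,CH}. Our first theorem has this form, although its proof relies on a different mechanism.

\subsection{Main results of the paper}
Solutions are understood as in Section \ref{sec:class}. When $\delta=0$, we read $e^{-1/\delta}=0$ and $e^{1/(2\delta)}=\infty$.

\begin{theo}[\textbf{Hydrodynamic bounds below the critical exponent}]\label{theo:main}
There are admissible constants $\delta_0$ and $C$ with the following property. Let $\g=-2-\delta$ with $0\le\delta\le\delta_0$, and let $f$ be a solution of \eqref{eq:L} satisfying \eqref{eq:H}.
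\begin{enumerate}
\item[(a)] \textbf{(Appearance of $L^\infty$ bounds).} For every $t\in(0,T]$ with $t\ge e^{-1/\delta}$,
$$\|f(t)\|_{L^\infty_{x,v}}\le C\,(1+t^{-2}).$$
\item[(b)] \textbf{(Propagation of $L^\infty$ bounds).} If $f(0)\le L$ with $1\le L\le e^{1/(2\delta)}$, then $f\le CL^2$ on $[0,T]\times\T^3\times\R^3$.
\end{enumerate}
\end{theo}

Our second result covers the Coulomb case. Let $\varrho(t,x)$ and $\Theta(t,x)$ be the density and the temperature of $f$. Let $\M_f$ be the Maxwellian with the same mass, momentum and energy as $f(t,x,\cdot)$. The entropy gap
$$\mathfrak h(t,x)=\int f\log\frac f{\M_f}=\int f\log f-\varrho\log\frac{\varrho}{(2\pi e\Theta)^{3/2}}\ge0$$
is determined by the densities of mass, momentum, energy and entropy.

\begin{theo}[\textbf{A macroscopic criterion including Coulomb interactions}]\label{theo:Coul}
Let $\g\in[-3,-2]$, and let $f$ be a solution of \eqref{eq:L} satisfying \eqref{eq:H} and $\int f\vv^3\le M_3$ on $[0,T]\times\T^3$. There are $\mathfrak h_0>0$ and $C'>0$, depending only on $m_0,M_0,H_0,M_3$, such that the following holds. If $\bar{\mathfrak h}:=\sup_{t,x}\mathfrak h\le\mathfrak h_0$, then
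$$\|f(t)\|_{L^\infty_{x,v}}\le C'(1+t^{-2})\qquad\text{for all }t\in(0,T]\text{ with }t\ge C'\,\bar{\mathfrak h}^{1/12}.$$
\end{theo}

The density, velocity and temperature are not assumed to be close to constants here, and no modulus of continuity is imposed on them. Both theorems are consequences of the next one.

\begin{theo}[\textbf{Prodi--Serrin criterion on a window of levels}]\label{theo:window}
There are admissible constants $\e$ and $K_1$ with the following property. Let $\g\in[-3,-2]$, and let $f$ be a solution of \eqref{eq:L} satisfying \eqref{eq:H}. Let $K\ge K_1$ and $K^{\g/3}\le t\le T$. Assume that, on $[t-K^{\g/3},t]\times\T^3$,
\begin{equation}\label{eq:window}
\int_{\{f>k\}}f\vv^s\d v\le\e\,k^{1-p}\qquad\text{for all }k\in[K,K^{4/3}].
\end{equation}
Then $\|f(t)\|_{L^\infty_{x,v}}\le2K^{4/3}$.
\end{theo}

\begin{rmq}
For $\g<-2$, imposing \eqref{eq:window} for \emph{all} $k\ge K$ would amount to a smallness condition in a weighted weak $L^p$ space. This would be an inhomogeneous analogue of the endpoint criterion of \cite{ABDL}. On a bounded window the condition is much weaker. The mass above the level $K^{4/3}$ may be arbitrarily concentrated, so that no $L^q_v$ norm with $q>1$ is controlled.
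\end{rmq}

\subsection{Relevance and limits of the results}
Combined with the continuation criterion recalled above, Theorem \ref{theo:main} shows that for $\delta\le\delta_0$ no solution can become singular after the time $e^{-1/\delta}$ while \eqref{eq:H} holds. For data below $e^{1/(2\delta)}$, no such singularity can occur at any time. Thus $\g=-2$ is not a barrier for conditional regularity, and the hydrodynamic bounds may be taken arbitrarily large as $\g\uparrow-2$.

This does not solve the full problem. The constant $\delta_0$ depends on the bounds in \eqref{eq:H}, and we do not know whether \emph{arbitrary} hydrodynamic bounds suffice for a \emph{fixed} $\g<-2$. In the Coulomb case we need the smallness of $\bar{\mathfrak h}$, or condition \eqref{eq:window}.

The proof has two steps. First, collisions between particles lying above a given level cannot increase the entropy truncated at that level. Hence \eqref{eq:window} forces the truncated dissipation to decay like a large negative power of the level across the window, however singular $f$ may be above it. Second, once the dissipation is below a fixed negative power of the level, a hypoelliptic De Giorgi iteration removes the remaining excess.

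Several tools are borrowed. Truncated entropies and their use in a De Giorgi iteration come from the work of Golse, Gualdani, Imbert and Vasseur \cite{GGIV} on the homogeneous equation. Proposition \ref{prop:poinc} is in the spirit of the $\e$-Poincar\'e inequalities of \cite{GG,ABDL}, with the weight found by Ji \cite{Ji} for $\g=-3$. The comparison with Kolmogorov's fundamental solution follows \cite{PP,GM}.

\subsection{About the class of solutions}\label{sec:class}
Our results are \emph{a priori} estimates. A \emph{solution} is a nonnegative function $f\in C^\infty([0,T]\times\T^3\times\R^3)$ which satisfies \eqref{eq:L} and decays rapidly in $v$ together with its derivatives, uniformly in $(t,x)$. Smoothness and decay are used only to justify the computations, and they enter no constant.

\subsection{Organization of the paper}
Section \ref{sec:entropy} deals with truncated entropies, and Section \ref{sec:ext} contains the De Giorgi iteration. Theorem \ref{theo:window} is proved in Section \ref{sec:window}, and Theorems \ref{theo:main} and \ref{theo:Coul} in Section \ref{sec:hydro}. Section \ref{sec:comm} gives some complements. Appendix \ref{sec:app} proves the elementary estimates used along the way.

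\section{Evolution of truncated entropies}\label{sec:entropy}

In this section and the next one, $\g\in[-3,-2]$, $T\le1$, and $f$ is a solution satisfying \eqref{eq:H}. All levels are at least the admissible constant $K_0>1$ of Lemma \ref{lem:coerc}. For a level $k$ we set
$$g_k=(f-k)_+,\quad G_k=f\ind_{\{f>k\}},\quad u_k=(\sqrt f-\sqrt k)_+,\quad\beta_k=f\log_+\frac fk-g_k\ge0.$$
These functions have compact support in $v$. We also define
$$\D_k(t,x)=\int\vv^\g\big(|\nabla u_k|^2+|v\times\nabla u_k|^2\big),\qquad W(k,t)=\int_t^T\!\!\int_{\T^3}\D_k\d x\d t',$$
$$\eta(k)=\sup_{t,x}\int G_k\vv^s,\qquad\mathfrak c(k)=\sup_{t,x,v}\bm c[\min(f,k)].$$
Both $\D_k$ and $\eta(k)$ are nonincreasing in $k$. By Lemma \ref{lem:c},
\begin{equation}\label{eq:crude}
\mathfrak c(k)\le Ck^{|\g|/3}\le Ck.
\end{equation}

We use two pointwise inequalities. Since $k\log_+(f/k)\le g_k$, we have $\beta_k\le g_k\log_+(f/k)$. Therefore
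\begin{equation}\label{eq:beta}
\beta_k+g_k\le4g_k(f/k)^{1/3}\le4G_k(f/k)^{2/3}.
\end{equation}
Next, if $k'<k<f$, then $\sqrt f-\sqrt{k'}\ge\sqrt f\,(1-\sqrt{k'/k})\ge\sqrt f\,\frac{k-k'}{2k}$. Hence
\begin{equation}\label{eq:Lambda}
G_k\le\Lambda\,u_{k'}^2,\qquad\Lambda=\Lambda(k',k):=\frac{4k^2}{(k-k')^2}.
\end{equation}

\subsection{The truncated $H$-theorem}

\begin{prop}\label{prop:H}
For $k\ge K_0$ and $0\le t_1<t_2\le T$,
\begin{equation}\label{eq:E1}
W(k,t_2)\le C\Big(\mathfrak c(k)+\frac1{t_2-t_1}\Big)\int_{t_1}^T\!\!\iint(\beta_k+g_k)\d v\d x\d t.
\end{equation}
\end{prop}

\begin{proof}
The derivative of $\beta_k$ with respect to $f$ is $\log_+(f/k)$. By \eqref{eq:forms},
$$\int\log_+\frac fk\,\Q(f)=-4\int\nabla u_k\cdot\A[f]\nabla u_k+\int\bm c[f]\,g_k.$$
In the last term we write $f=\min(f,k)+g_k$. We have $\bm b[g_k]=a*\nabla g_k$ and $\nabla g_k=2\sqrt{G_k}\,\nabla u_k$. Since $a$ is even and nonnegative, the Cauchy--Schwarz inequality gives
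\begin{align*}
\int\bm c[g_k]\,g_k&=4\iint\sqrt{G_kG_{k*}}\;\nabla u_k\cdot a(v-v_*)\nabla u_{k*}\d v\d v_*\\
&\le4\int\nabla u_k\cdot\A[G_k]\nabla u_k.
\end{align*}
The remaining part of the diffusion matrix is $\A[f\ind_{\{f\le k\}}]$, and Lemma \ref{lem:coerc} applies to it. The transport term has zero integral over $\T^3$. We obtain
$$\frac{\mathrm d}{\mathrm dt}\iint\beta_k\d v\d x+4\lambda_0\int_{\T^3}\D_k\d x\le\mathfrak c(k)\iint g_k\d v\d x.$$
We integrate over $[t',T]$ and average over $t'\in[t_1,t_2]$.
\end{proof}

\subsection{An $\e$-Poincar\'e inequality on superlevel sets}

\begin{prop}\label{prop:poinc}
There is an absolute constant $\eta_0\in(0,1]$ such that the following holds. If $K_0\le k'<k$ and $\eta(k')\le\eta_0$, then for all $(t,x)$,
\begin{equation}\label{eq:poinc}
\int\vv^{1/6}f^{2/3}G_k\le C\Lambda\,\eta(k')^{2/3}\,\D_{k'},\qquad\big\|\vv^{-2}G_k\big\|_3\le C\Lambda\,\D_{k'}.
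\end{equation}
\end{prop}

\begin{proof}
Put $X=\int\vv^{1/6}f^{2/3}u_{k'}^2$ and $Y=\|\vv^{\g+4/3}u_{k'}^2\|_3$. Since $\frac32(\frac16-\g-\frac43)=s$, H\"older's inequality gives $X\le\eta(k')^{2/3}Y$. We have $f\ge1$ on the support of $u_{k'}$, so Lemma \ref{lem:sob} gives $Y\le C_{\rm Sob}(\D_{k'}+X)$.

Choose $\eta_0$ with $C_{\rm Sob}\eta_0^{2/3}\le\frac12$. Then $Y\le2C_{\rm Sob}\D_{k'}$, and so $X\le2C_{\rm Sob}\eta(k')^{2/3}\D_{k'}$. We conclude with \eqref{eq:Lambda} and $\g+\frac43\ge-2$.
\end{proof}

Inserting \eqref{eq:beta} and \eqref{eq:poinc} in \eqref{eq:E1}, we can compare the dissipation at two levels.

\begin{cor}\label{cor:step}
If $K_0\le k'<k$, $\eta(k')\le\eta_0$ and $0\le t_1<t_2\le T$, then
\begin{equation}\label{eq:E2}
W(k,t_2)\le C\Lambda\Big(\frac{\eta(k')}k\Big)^{2/3}\Big(\mathfrak c(k)+\frac1{t_2-t_1}\Big)\,W(k',t_1).
\end{equation}
\end{cor}

\section{Extinction of a small excess}\label{sec:ext}

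\subsection{Gain of integrability}
We have no a priori upper bound on the coefficients of the equation, so the usual $L^2$ theory is not available. However, the flux of $g_k$ is controlled in $L^1$, and \emph{linearly}, by the dissipation at a lower level.

\begin{lem}\label{lem:gain}
If $K_0\le k'<k$, $\eta(k')\le\eta_0$ and $0\le t_1<t_2\le T$, then
$$\big\|\vv^{-3}g_k\big\|_{L^{15/14}((t_2,T)\times\T^3\times\R^3)}\le C\Lambda\Big(k+\frac1{t_2-t_1}\Big)W(k',t_1).$$
\end{lem}

\begin{proof}
We write $g=g_k$ and $G=G_k$, and we denote the coefficients associated with $f$ by $\A,\bm b,\bm c$.

\smallskip
\noindent\textit{1) The inequality satisfied by $g$.} For a smooth convex function $\Psi$, \eqref{eq:forms} gives
$$(\partial_t+v\cdot\nabla_x)\Psi(f)\le\nabla\cdot\big(\A\nabla\Psi(f)-\bm b\Psi(f)\big)+\bm c\,\big(f\Psi'(f)-\Psi(f)\big).$$
Letting $\Psi$ tend to $(\cdot-k)_+$, we get in the sense of distributions
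\begin{equation}\label{eq:sub}
(\partial_t+v\cdot\nabla_x)g\le\nabla\cdot\Phi+k\bm c\,\ind_{\{f>k\}},\qquad\Phi=\A\nabla g-\bm bg.
\end{equation}
Let $\chi(t)\in[0,1]$ be smooth, with $\chi(t_1)=0$, $\chi=1$ on $[t_2,T]$ and $|\chi'|\le2/(t_2-t_1)$. Then $w=\chi\vv^{-3}g$ satisfies
$$(\partial_t+v\cdot\nabla_x-\Delta)w\le\nabla\cdot J+S,$$
where $J=\chi\vv^{-3}\Phi-\nabla w$ and
$$S=-\chi\nabla\vv^{-3}\cdot\Phi+\chi\vv^{-3}k\bm c\,\ind_{\{f>k\}}+\chi'\vv^{-3}g.$$
In particular,
\begin{equation}\label{eq:JS}
|J|+|S|\le C\vv^{-3}\Big((1+|\A|)|\nabla g|+(1+|\bm b|+|\chi'|)G+k\bm c\,\ind_{\{f>k\}}\Big).
\end{equation}

\noindent\textit{2) Estimates at fixed $(t,x)$.} Let $P=(|z|^{-2}\ind_{|z|<1})*G$. The Cauchy--Schwarz inequality gives $|\A|^2\le M_0\,|z|^{-2\delta}*f$, and we also have $|\bm b|\le2|z|^{-1-\delta}*f$. Since $\delta\le1$ and $f\le k+G$, it follows that
$$1+|\A|^2+|\bm b|\le C(k+P).$$
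The weights $\vv$ and $\langle v_*\rangle$ are comparable when $|v-v_*|<1$. Hence the Hardy--Littlewood--Sobolev and H\"older inequalities yield
$$\int\vv^{-2}GP\le C\big\|\vv^{-1}G\big\|_{3/2}^2\le C\|G\|_1\big\|\vv^{-2}G\big\|_3.$$
We have $\|G\|_1\le M_0$. By \eqref{eq:poinc} we therefore get
\begin{equation}\label{eq:GP}
\int G\le C\Lambda\D_{k'},\qquad\int\vv^{-2}G\,(k+P)\le Ck\Lambda\D_{k'}.
\end{equation}
This controls the middle term of \eqref{eq:JS}.

For the first term, we use $|\nabla g|=2\sqrt G|\nabla u_k|$, $\vv^{-3}\le\vv^\g$ and $\D_k\le\D_{k'}$:
$$\int\vv^{-3}(1+|\A|)|\nabla g|\le C\Big(\int\vv^{-3}G(k+P)\Big)^{1/2}\D_k^{1/2}\le Ck\Lambda\D_{k'}.$$
For the last term, note that $k\ind_{\{f>k\}}$ is bounded both by $G$ and by $\min(f,k)$. Since the kernel $c$ is even and nonnegative,
$$\int k\bm c\,\ind_{\{f>k\}}=\int\bm c[\min(f,k)]\,k\ind_{\{f>k\}}+\int g\,\bm c[k\ind_{\{f>k\}}]\le2\mathfrak c(k)\int G.$$
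By \eqref{eq:crude} and \eqref{eq:GP}, this is at most $Ck\Lambda\D_{k'}$.

Altogether, $\int(|J|+|S|)\le C\Lambda(k+|\chi'|)\D_{k'}$. We integrate in $(t,x)$ and apply Lemma \ref{lem:kolm}.
\end{proof}

\subsection{The De Giorgi iteration}

\begin{prop}\label{prop:ext}
There is an admissible constant $c_1$ such that the following holds. Let $F\ge K_0$ satisfy $\eta(F)\le\eta_0$, and let $0\le t_*\le T-\frac1{2F}$. If
$$W(F,t_*)\le c_1F^{-1140},$$
then $f(T,\cdot,\cdot)\le2F$.
\end{prop}

The value of the exponent plays no role. What matters is that the threshold is a fixed power of $F$.

\begin{proof}
For $n\ge0$, set
$$k_n=F(2-2^{-n}),\qquad t_n=t_*+\tfrac12(T-t_*)(1-2^{-n}),\qquad W_n=W(k_n,t_n).$$
Let $t_n'$ be the midpoint of $[t_n,t_{n+1}]$. Then
$$\Lambda(k_n,k_{n+1})\le64\cdot4^n,\qquad t_n'-t_n=t_{n+1}-t_n'\ge2^{-n-4}/F.$$
Fix $n$. Write $k=k_{n+1}$ and $\Omega=(t_n',T)\times\T^3\times\R^3$.

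By \eqref{eq:poinc},
\begin{equation}\label{eq:it1}
\int_\Omega\vv^{1/6}f^{2/3}G_k\le C4^nW_n.
\end{equation}
In particular, the set $\Omega\cap\{f>k\}$ has measure at most $C4^nW_n$. Lemma \ref{lem:gain} and H\"older's inequality now give
$$\int_\Omega\vv^{-3}g_k\le C8^nFW_n\,(4^nW_n)^{1/15}\le C16^nFW_n^{1+\frac1{15}}.$$
We remove the weight by interpolating with \eqref{eq:it1}:
\begin{equation}\label{eq:it2}
\int_\Omega g_k\le\Big(\int_\Omega\vv^{-3}g_k\Big)^{\frac1{19}}\Big(\int_\Omega\vv^{1/6}g_k\Big)^{\frac{18}{19}}\le C16^nFW_n^{1+\frac1{285}}.
\end{equation}
By \eqref{eq:beta}, \eqref{eq:it1} and \eqref{eq:it2},
$$\int_\Omega(\beta_k+g_k)\le4\Big(\int_\Omega g_k\Big)^{\frac12}\Big(\int_\Omega f^{2/3}G_k\Big)^{\frac12}\le C16^nFW_n^{1+\frac1{570}}.$$
We apply \eqref{eq:E1} with the times $t_n'<t_{n+1}$ and use \eqref{eq:crude}. This gives, with $C_1$ admissible,
$$W_{n+1}\le C_132^nF^2\,W_n^{1+\frac1{570}}.$$

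Take $c_1=C_1^{-570}32^{-570^2}$. Then $W_n\le32^{-570n}W_0$ by induction, so the right-hand side of \eqref{eq:it2} tends to zero. Hence $g_{2F}=0$ for $t\ge(t_*+T)/2$.
\end{proof}

\section{Prodi--Serrin criterion on a window of levels}\label{sec:window}

\begin{proof}[Proof of Theorem \ref{theo:window}]
After a translation in time, we may assume that $t=T=K^{\g/3}\le1$. We take $\e\le\eta_0$ and $K_1\ge\max(K_0,4^6)$. The hypothesis reads
$$\eta(k)\le\e k^{1-p}\qquad\text{for }K\le k\le K^{4/3}.$$

\noindent\textit{1) The reaction coefficient.} Let $j\in[K,K^{4/3}]$. The function $\min(f,2j)-\min(f,j)$ is bounded by $j$, and its mass is at most $\eta(j)\le j^{1-p}$. By Lemma \ref{lem:c},
$$\mathfrak c(2j)\le\mathfrak c(j)+Cj^{(1-p)(1+\g/3)-\g/3}=\mathfrak c(j)+Cj^{2p/3}.$$
We sum over dyadic levels and use \eqref{eq:crude} at the level $K$. For $k=2^mK\le K^{4/3}$ we find
$$\mathfrak c(k)\le C\big(K^{|\g|/3}+k^{2p/3}\big).$$
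Moreover, $\frac{|\g|}{2p}=\frac{|\g|(5-|\g|)}6\le\frac{25}{24}<\frac76$. Therefore
\begin{equation}\label{eq:sharpc}
\mathfrak c(k)+\frac1T\le Ck^{2p/3}\qquad\text{whenever }k=2^mK\in[K^{7/6},K^{4/3}].
\end{equation}

\noindent\textit{2) Decay across the window.} Let $\ell_0<\dots<\ell_N$ be the numbers of the form $2^mK$, $m\in\mathbb N$, which lie in $[K^{7/6},K^{4/3}]$. Then $\ell_n=2^n\ell_0$ and $2^N\ge K^{1/6}/4$. Define
$$t_0=\frac T4,\qquad t_{n+1}=t_n+\frac T{12}\,2^{-2n/3}.$$
All the $t_n$ are smaller than $T/2$. Since $p\ge1$, \eqref{eq:sharpc} gives for $n<N$
$$\mathfrak c(\ell_{n+1})+\frac1{t_{n+1}-t_n}\le C\ell_n^{2p/3}.$$
On the other hand, $\Lambda(\ell_n,\ell_{n+1})=16$ and $(\eta(\ell_n)/\ell_{n+1})^{2/3}\le\e^{2/3}\ell_n^{-2p/3}$. Corollary \ref{cor:step} thus yields, with $C_2$ admissible and independent of $\e$,
$$W(\ell_{n+1},t_{n+1})\le C_2\,\e^{2/3}\,W(\ell_n,t_n),\qquad0\le n<N.$$

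To start the recursion, note that $\beta_k+g_k\le f\log_+f$. By \eqref{eq:E1}, \eqref{eq:crude} and Lemma \ref{lem:coerc},
$$W(\ell_0,t_0)\le C\Big(\ell_0+\frac4T\Big)\,TH_1\le CK^2.$$
We now fix $\e$ so that $C_2\e^{2/3}\le2^{-6\cdot1523}$. Then
$$W(\ell_N,t_N)\le CK^2\big(K^{1/6}/4\big)^{-6\cdot1523}\le CK^{-1521}.$$

\noindent\textit{3) Conclusion.} Put $F=\ell_N$. Since $K\le F\le K^{4/3}$, we have
$$F^{-1140}\ge K^{-1520},\qquad\eta(F)\le\eta_0,\qquad T-t_N\ge\frac1{2K}\ge\frac1{2F}.$$
If $K_1$ is large enough, Proposition \ref{prop:ext} applies with $t_*=t_N$. It gives $f(T)\le2F\le2K^{4/3}$.
\end{proof}

\section{Pointwise estimates under hydrodynamic bounds}\label{sec:hydro}

In both proofs we apply Theorem \ref{theo:window} with
$$K=\max(\bar K,t^{-3/2})$$
for a suitable constant $\bar K\ge K_1$. Then $K^{\g/3}\le K^{-2/3}\le t$, and the conclusion of that theorem reads
$$\|f(t)\|_{L^\infty_{x,v}}\le2\max(\bar K^{4/3},t^{-2}).$$
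It remains to check \eqref{eq:window}. We will use that $p-1=\frac\delta{3-\delta}\le\frac\delta2$, so that
\begin{equation}\label{eq:loss}
k^{p-1}\le K^{2\delta/3}\qquad\text{for }1\le k\le K^{4/3}.
\end{equation}

\subsection{Potentials close to $\g=-2$}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(a) Assume that $\delta\le\frac16$, so that $s\le\frac32$. By H\"older's inequality and Lemma \ref{lem:coerc},
$$\int_{\{f>k\}}f\vv^s\le M_0^{3/4}\Big(\frac{H_1}{\log k}\Big)^{1/4}\qquad(k>1).$$
Choose an admissible $\bar K\ge K_1$ such that the right-hand side is at most $\e/e$ for $k\ge\bar K$. Set
$$\delta_0=\min\Big(\frac16,\frac3{2\log\bar K}\Big).$$
If $\delta\le\delta_0$ and $t\ge e^{-1/\delta}$, then $K^{2\delta/3}\le e$. By \eqref{eq:loss}, we have $\e/e\le\e k^{1-p}$ on the whole window. Hence \eqref{eq:window} holds.

(b) As long as $f\le2L$, Lemma \ref{lem:c} gives $\bm c[f]\le CL$. The maximum principle for the nondivergence form in \eqref{eq:forms} then gives $f\le Le^{CLt}$. By continuity, $f\le2L$ for $t\le c_2/L$, with $c_2$ admissible.

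After decreasing $\delta_0$, we have $c_2/L\ge c_2e^{-1/(2\delta)}\ge e^{-1/\delta}$. Part (a) then gives $f\le CL^2$ for $t\ge c_2/L$.
\end{proof}

\subsection{Coulomb interactions and general very soft potentials}

\begin{proof}[Proof of Theorem \ref{theo:Coul}]
Since $\mathfrak h\ge0$, we have $\varrho\log\big(\varrho(2\pi e\Theta)^{-3/2}\big)\le H_0$. Hence
$$\M_f\le\varrho(2\pi\Theta)^{-3/2}\le K_*:=\exp\Big(\frac32+\frac{|H_0|}{m_0}\Big).$$
Let $\bar K=\max(K_1,e^2K_*)$. The function $f\log(f/\M_f)-f+\M_f$ is nonnegative and has integral $\mathfrak h$. It is at least $f$ on $\{f>\bar K\}$. Thus $\int_{\{f>k\}}f\le\bar{\mathfrak h}$ for $k\ge\bar K$. Since $s\le\frac{11}4$, H\"older's inequality gives
$$\int_{\{f>k\}}f\vv^s\le M_3^{11/12}\,\bar{\mathfrak h}^{1/12}\qquad(k\ge\bar K).$$
By \eqref{eq:loss} and $\delta\le1$, condition \eqref{eq:window} holds as soon as
$$M_3^{11/12}\,\bar{\mathfrak h}^{1/12}\le\e K^{-2/3}=\e\min(\bar K^{-2/3},t).$$
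This is the case if $\mathfrak h_0$ is small enough and $t\ge\e^{-1}M_3^{11/12}\bar{\mathfrak h}^{1/12}$.
\end{proof}

\section{Further comments}\label{sec:comm}

\subsection{A single level in the Coulomb case}
At the cost of a logarithm, the window in Theorem \ref{theo:window} can be reduced to one level.

\begin{prop}\label{prop:single}
There is an admissible constant $K_2$ such that the following holds. Let $\g=-3$, let $f$ be a solution satisfying \eqref{eq:H}, and let $K\ge K_2$ and $K^{-1}\le t\le T$. If
$$\int_{\{f>K\}}f\vv^{11/4}\d v\le K^{-1/2}(\log K)^{-5}\qquad\text{on }[t-K^{-1},t]\times\T^3,$$
then $\|f(t)\|_{L^\infty_{x,v}}\le4K$.
\end{prop}

\begin{proof}
We may assume that $t=T=1/K$. Let $N=\lceil1141\log K\rceil$. For $0\le n\le N$, put $k_n=K(1+\frac nN)$ and $t_n=\frac T4(1+\frac nN)$. For $n<N$ we have
$$\Lambda(k_n,k_{n+1})\le16N^2,\qquad\mathfrak c(k_{n+1})+\frac1{t_{n+1}-t_n}\le CNK,$$
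$$\Big(\frac{\eta(k_n)}{k_{n+1}}\Big)^{2/3}\le K^{-1}(\log K)^{-10/3}.$$
The factor in \eqref{eq:E2} is therefore at most $C(\log K)^{-1/3}$, which is below $1/e$ for large $K$. By \eqref{eq:E1}, $W(k_0,t_0)\le C$. Hence $W(2K,T/2)\le CK^{-1141}$, and Proposition \ref{prop:ext} applies with $F=2K$ if $K_2$ is large.
\end{proof}

Suppose that a Coulomb solution satisfies \eqref{eq:H} on $[0,T_*)$ and becomes unbounded as $t\uparrow T_*<\infty$. Proposition \ref{prop:single} shows that it must concentrate at \emph{every} large level, and not only along a sequence of levels. For each large $K$ there is $(t,x)\in(T_*-2/K,T_*)\times\T^3$ at which
$$\int_{\{f>K\}}f\vv^{11/4}\d v>K^{-1/2}(\log K)^{-5}.$$

\subsection{About force fields}
All the results remain valid if a term $E(t,x)\cdot\nabla_vf$ is added to the left-hand side of \eqref{eq:L}. The constants then also depend on $\|E\|_{L^\infty}$. Indeed, the new term does not contribute to the evolution of $\iint\beta_k$, and it does not affect the maximum principle. It only adds $-Eg$ to the flux $\Phi$ in \eqref{eq:sub}, and this is controlled by \eqref{eq:GP}. For the Vlasov--Poisson--Landau system on $\T^3$, with either sign, \eqref{eq:H} implies $\|E\|_{L^\infty}\le CM_0$, so no further assumption is needed.

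\appendix

\section{Facts about the coefficients and two linear estimates}\label{sec:app}

The first lemma is a standard coercivity estimate; compare \cite{DV,CSS}. We prove it because we need it for a truncation of $f$, uniformly in $\g$.

\begin{lem}\label{lem:coerc}
There are admissible constants $H_1$, $K_0>1$ and $\lambda_0$ such that \eqref{eq:H} implies
$$\int f\log_+f\le H_1,\qquad\int_{\{f>k\}}f\le\frac{H_1}{\log k}\quad(k>1),$$
and, for all $k\ge K_0$ and $v,\xi\in\R^3$,
$$\xi\cdot\A[f\ind_{\{f\le k\}}](v)\,\xi\ge\lambda_0\vv^\g\big(|\xi|^2+|v\times\xi|^2\big).$$
\end{lem}

\begin{proof}
On $\{f\le1\}$ we have $f|\log f|\le f\vv^2+e^{-\vv^2/2}$, as one sees by comparing $f$ with $e^{-\vv^2}$. This gives the first bound, and the second follows.

Take $K_0=\exp(2H_1/m_0)$ and $R^2=4M_0/m_0$. The function $\phi=f\ind_{\{f\le K_0\}}\ind_{\{|v|\le R\}}$ has mass $m\ge m_0/4$, and its barycenter $\bar v$ satisfies $|\bar v|\le R$. Since $\xi\cdot a(z)\xi=|z|^\g|z\times\xi|^2$,
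\begin{align*}
\xi\cdot\A[\phi](v)\xi&\ge\frac{\vv^\g}{(1+R)^3}\int\phi_*|(v-v_*)\times\xi|^2\d v_*\\
&=\frac{\vv^\g}{(1+R)^3}\Big(m|(v-\bar v)\times\xi|^2+\int\phi_*|(v_*-\bar v)\times\xi|^2\d v_*\Big).
\end{align*}
The integral of $\phi$ over any cylinder of radius $r$ is at most $2\pi Rr^2K_0$. Choose $r$ so that this equals $m_0/8$. The last integral above is then at least $m_0r^2|\xi|^2/8$. We conclude with $|v\times\xi|^2\le2|(v-\bar v)\times\xi|^2+2R^2|\xi|^2$.
\end{proof}

\begin{lem}\label{lem:c}
If $0\le\phi\le k$ and $\int\phi\le m$, then $\bm c[\phi]\le(8\pi+2)\,m^{1+\g/3}k^{-\g/3}$.
\end{lem}

\begin{proof}
This is clear for $\g=-3$. Otherwise, splitting the convolution at $|z|=r$ gives $\bm c[\phi]\le8\pi kr^{3+\g}+2mr^\g$. Take $r=(m/k)^{1/3}$.
\end{proof}

\begin{lem}\label{lem:sob}
There is an absolute constant $C_{\rm Sob}$ such that, for $\g\in[-3,-2]$ and every Lipschitz function $u$ with compact support in $\R^3$,
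$$\big\|\vv^{\g+4/3}u^2\big\|_3\le C_{\rm Sob}\int\vv^\g\big(|\nabla u|^2+|v\times\nabla u|^2+u^2\big).$$
\end{lem}

\begin{proof}
On the unit ball this is the usual Sobolev inequality. Outside it, put $U(r,\omega)=r^{1+\g/2}u(r\omega)$ on $(1,\infty)\times\mathbb S^2$, equipped with the product metric. Summing the Sobolev inequalities on the isometric pieces $(j,j+1)\times\mathbb S^2$, we get
$$\Big(\int U^6\d r\d\omega\Big)^{1/3}\le C\int\big(|\partial_rU|^2+|\nabla_\omega U|^2+U^2\big)\d r\d\omega$$
with $C$ absolute. Now $\mathrm dr\d\omega=|v|^{-2}\d v$, so that $U^6\d r\d\omega=|v|^{3\g+4}u^6\d v$. Moreover,
$$|\nabla_\omega U|=r^{1+\g/2}|v\times\nabla u|,\qquad|\partial_rU|\le r^{1+\g/2}(|\nabla u|+|u|).$$
The result follows.
\end{proof}

\begin{lem}\label{lem:kolm}
Let $\Omega=(t_1,T)\times\T^3\times\R^3$ with $T-t_1\le1$. Let $w\ge0$ be Lipschitz on $\overline\Omega$ with $w(t_1)=0$, and let $J,S\in L^1(\Omega)$. Assume that $w,J,S$ vanish for large $|v|$, and that
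$$(\partial_t+v\cdot\nabla_x-\Delta)w\le\nabla\cdot J+S$$
in the sense of distributions. Then, with $C$ absolute,
$$\|w\|_{L^{15/14}(\Omega)}\le C\big(\|J\|_{L^1(\Omega)}+\|S\|_{L^1(\Omega)}\big).$$
\end{lem}

\begin{proof}
The fundamental solution of $\partial_t+v\cdot\nabla_x-\Delta$ on $\T^3\times\R^3$ is
$$\Gamma_t(x,v;x',v')=\sum_{n\in\mathbb Z^3}t^{-6}\,\mathcal N\Big(\frac{x+n-x'-tv'}{t^{3/2}},\frac{v-v'}{t^{1/2}}\Big),$$
where $\mathcal N$ is a fixed nondegenerate Gaussian density on $\R^6$. For $t\le1$, the function $\Gamma_t+|\nabla_{v'}\Gamma_t|$ has norm at most $Ct^{-1/2}$ in $L^1_{x,v}$, and at most $Ct^{-13/2}$ in $L^\infty_{x,v}$. By interpolation, its norm in $L^{15/14}_{x,v}$ is at most $Ct^{-9/10}$. This bound belongs to $L^{15/14}(0,1)$.

Let $0\le\varphi\in C_c^\infty(\Omega)$, and put
$$\zeta(t',x',v')=\int_{t'}^T\!\!\iint\Gamma_{t-t'}(x,v;x',v')\,\varphi(t,x,v)\d v\d x\d t.$$
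Then $\zeta$ is smooth and nonnegative, $\zeta(T)=0$, and $-(\partial_t+v\cdot\nabla_x+\Delta)\zeta=\varphi$. H\"older's inequality gives $\zeta+|\nabla\zeta|\le C\|\varphi\|_{L^{15}(\Omega)}$. Testing the inequality for $w$ with $\zeta$, we obtain
$$\int_\Omega w\varphi\le\int_\Omega(S\zeta-J\cdot\nabla\zeta)\le C\big(\|J\|_{L^1(\Omega)}+\|S\|_{L^1(\Omega)}\big)\|\varphi\|_{L^{15}(\Omega)}.$$
Since $w\ge0$, the claim follows by duality.
\end{proof}

\end{document}
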